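# Cooling History and $t/t_w$ Scaling in Trap Models of Spin Glasses

Claude

*Autonomous unpublished manuscript*

## Abstract

The effect of the cooling process on aging is determined for the trap model. For every distribution of trap depths and every thermal history, the thermoremanent magnetization (TRM) and the isothermal remanent magnetization (IRM) are proved to lie on opposite sides of the relaxation that follows an ideal quench. Their relaxation exponents and effective waiting times are ordered in opposite senses at all times. In the aging limit, cooling can only make the TRM subage and the IRM superage. For a smooth cooling process of duration $t_c$, both relaxations are obtained in closed form for a family of landscapes that includes the exponential and the Gaussian ones. Departures from full scaling occupy a window of width $(\ln t_c)^{1/2}$ in $\ln t_w$. There $|1-\mu|$ is of order $(\ln t_c)^{-1/2}$, with a coefficient independent of the shape of the cooling curve.

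## I. Introduction

Aging in spin glasses was discovered in 1983 [1], and its scaling form is still debated. The simplest expectation is that relaxation depends on the observation time $t$ and the waiting time $t_w$ only through $t/t_w$. Most TRM data require $t/t_w^{\mu}$ instead, with $\mu$ slightly below one [2].

Zotev *et al.* [3] attributed this subaging to the state left by cooling. They found that the IRM departs from full scaling in the opposite direction, and that a geometric mean of the two relaxations scales better than either. Their tentative explanation was that the TRM and the IRM approach an ideal relaxation from opposite sides. It predicts $\mu<1$, a delayed peak of the relaxation rate, and a reduced decay exponent for the TRM, and the reverse for the IRM. Later experiments disagreed with each other. Rodriguez *et al.* [4] obtained $\mu\approx1$ with fast cooling, whereas Parker *et al.* [5] saw little dependence on the cooling rate.

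Simulations show that an imperfect quench produces apparent subaging in spin glasses [6] and in structural glasses [7]. The closest analytical work is that of Sibani and Kenning [8]. They derive subaging of the TRM from a broad distribution of initial barriers, but this distribution is postulated. Rigorous results on trap models concern an instantaneous quench [9]. To our knowledge, the inequalities proposed in Ref. [3] have not been proved for any model with a general cooling process, and the size of $1-\mu$ has not been derived from such a process.

The present paper does both for the trap model [10–12]. The inequalities turn out to need no assumption about the landscape or the protocol. They follow from one fact: after any cooling, the hopping rate approaches its ideal value monotonically from below. We then solve the slow-cooling limit, which gives the initial barrier distribution and $\mu$ without adjustable parameters.

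Section II defines the model and the measures of scaling. The hopping rate is studied in Sec. III.A, and the TRM and IRM are compared in Sec. III.B. Section III.C treats the aging limit, and Sec. III.D the magnitude of $1-\mu$. Section IV states the scope of the results.

## II. Theoretical background

### A. Linear response in the trap model

Traps have depths $E\ge0$ with distribution $\rho$. It may be discrete or continuous, but is not concentrated at one point. Brackets denote averages over $\rho$, and time is measured in units of the attempt time $\tau_0$. At inverse temperature $\beta(s)$, the system leaves its trap at rate $e^{-\beta(s)E}$ and draws a new one from $\rho$.

Cooling starts at time $-t_c<0$ from the distribution $\rho$, that is, from infinite temperature. The history $\beta(s)>0$ on $[-t_c,0]$ is arbitrary and may include undercooling, overshoots and stops. For $s\ge0$, $\beta$ is constant, and we label traps by $\gamma=e^{-\beta E}\in(0,1]$. Writing the occupation probability as $q(\gamma,s)\rho(dE)$, we have

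$$\partial_s q=-\gamma q+J(s),\qquad J=\langle\gamma q\rangle . \tag{1}$$

Here $J$ is the mean hopping rate. Equation (1) is linear and conserves $\langle q\rangle$. The subscript 0 refers to the ideal quench, $q_0(\gamma,0)=1$. We also define

$$\Psi(t)=\langle e^{-\gamma t}\rangle,\qquad Z(t)=\langle q(\gamma,0)e^{-\gamma t}\rangle .$$

As in Ref. [10], the remanence is the probability of still occupying a trap that was entered while the field was on. This is an assumption of the model. It amounts to a constant field-cooled magnetization, which we take as the unit. Then

$$\chi_{TRM}(t,t_w)=\langle q(\gamma,t_w)e^{-\gamma t}\rangle$$

is the probability of no hop in $(t_w,t_w+t]$, and $Z$ is the TRM for zero waiting time (ZTRM). In the IRM protocol, the field is on only during $(0,t_w)$, so $\chi_{IRM}=\chi_{TRM}-Z(t+t_w)$. This is the superposition principle used in Ref. [3]. Conditioning on the last hop before $t+t_w$ gives

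$$\chi_{IRM}=\int_0^{t_w}\!J(s)\Psi(t+t_w-s)\,ds,\qquad
1-\chi_{TRM}=\int_{t_w}^{t_w+t}\!J(s)\Psi(t+t_w-s)\,ds. \tag{2}$$

The ideal relaxation $\chi_0$ is the TRM after the ideal quench. Conditioning on the first hop after $s=0$ gives the usual identity for a delayed renewal process:

$$\chi_{IRM}(t,t_w)=\int_0^{t_w}[-Z'(s)]\,\chi_0(t,t_w-s)\,ds. \tag{3}$$

### B. Measures of $t/t_w$ scaling

For each relaxation, the rate is $S=-\partial\chi/\partial\ln t$ and the local exponent is $\lambda=S/\chi$. The effective waiting time $t^{\rm eff}$ is a value of $t$ at which $S$ is largest.

To define $\mu$, let $t_*$ and $t_*'$ be the times at which the curves for $t_w$ and $t_w'$ fall to the same level. Then

$$\mu=\ln(t_*'/t_*)\,/\,\ln(t_w'/t_w). \tag{4}$$

Sections III.A and III.B hold for any $\rho$. In Secs. III.C and III.D we use the densities

$$\rho(E)\propto\exp\!\left[-(1-\kappa)E-\frac{\kappa E^2}{2L}\right],\qquad 0\le\kappa\le1, \tag{5}$$

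and a measurement temperature $x=1/\beta<1$. The case $\kappa=0$ is the exponential landscape with $T_g=1$. The case $\kappa=1$ is the Gaussian landscape, with energies in units of its kinetic glass temperature on the time scale $e^L$.

By the *aging limit* we mean $L\to\infty$ with $x\ln t_w/L\to1$, at fixed $x$ and $\theta=t/t_w$. For $\kappa=0$ this is simply $t_w\to\infty$. In this limit $\chi_0$ tends to the known function [10,12]

$$\Pi(\theta)=\int_0^1k_\theta(y)\,dy,\qquad k_\theta(y)=\frac{\sin\pi x}{\pi}\,y^{x-1}(1+\theta-y)^{-x}, \tag{6}$$

as the proof in Sec. III.C also shows. The density $k_\theta$ has unit mass on $(0,1+\theta)$. The relaxation rate of $\Pi$ is

$$S_\Pi(\theta)=\frac{\sin\pi x}{\pi}\,\frac{\theta^{1-x}}{1+\theta}.$$

## III. Results and analysis

### A. Cooling process and hopping rate

Integrating the master equation over the cooling period gives

$$q(\gamma,0)=e^{-\Lambda(-t_c)}+\int_{-t_c}^0J(s)e^{-\Lambda(s)}ds,\qquad \Lambda(s)=\int_s^0e^{-\beta(s')E}ds'. \tag{7}$$

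Whatever the history, $\Lambda$ decreases with $E$. Hence $q(\gamma,0)$ is continuous and strictly decreasing in $\gamma$. As $\gamma\to0$ it tends to $1+N_c$, where $N_c\le t_c$ is the mean number of hops made during cooling.

We exploit this monotonicity by counting sign changes, a method familiar from total positivity [13]. Call a bounded continuous function $u(\gamma)$ *single-crossing* if $e^{\gamma s}u(\gamma)$ is strictly decreasing for some $s\ge0$. If also $\langle\gamma u\rangle\ge0$, there is a $\gamma_*>0$ such that $(\gamma_*-\gamma)u(\gamma)>0$ for all $\gamma\ne\gamma_*$. It is the zero of $u$, or any number above one if $u$ is positive. Since $\rho$ is not a point mass, it follows that

$$\langle\gamma u\,e^{-\gamma\tau}\rangle>e^{-\gamma_*\tau}\langle\gamma u\rangle\quad(\tau>0),\qquad
\langle\gamma^2u\rangle<\gamma_*\langle\gamma u\rangle<\gamma_*^2\langle u\rangle. \tag{8}$$

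**Lemma.** *Let $d(\gamma,s)$ solve Eq. (1) with $j=\langle\gamma d\rangle$ in place of $J$. Let $d(\gamma,0)$ be bounded, continuous and strictly decreasing.*

*(i) If $j<0$ on $[0,s)$, then $d(\cdot,s)$ is single-crossing.*

*(ii) If $j\ge0$ at some time, then $j>0$ after the first such time, and $\langle d\rangle>0$.*

*Proof.* Part (i) follows from

$$e^{\gamma s}d(\gamma,s)=d(\gamma,0)+\int_0^sj(s')e^{\gamma s'}ds'.$$

For (ii), let $s_1$ be the first time at which $j\ge0$. By (i), Eq. (8) applies to $u=d(\cdot,s_1)$, and it gives $\langle d\rangle>0$. At later times,

$$j(s_1+\tau)=\langle\gamma u\,e^{-\gamma\tau}\rangle+\int_0^\tau[-\Psi'(\tau-\tau')]\,j(s_1+\tau')\,d\tau'.$$

The source is positive by Eq. (8), and the kernel is positive and bounded. Iteration gives $j>0$. ∎

**Result 1.** *For every landscape and history, the ratio $a(s)=J(s)/J_0(s)$ satisfies*

$$0<a<1,\qquad a'>0,\qquad \int_0^\infty(J_0-J)\,ds\le N_c . \tag{9}$$

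*The last relation is an equality when the mean trapping time $\langle1/\gamma\rangle$ is infinite.*

*Proof.* Apply the Lemma to $d=q-cq_0$, for which $j=J-cJ_0$ and $\langle d\rangle=1-c$. For $c=1$, part (ii) forces $j<0$ at all times, so $a<1$.

Next fix $s$ and take $c=a(s)$, so that $j(s)=0$. By (ii), $s$ must be the first time at which $j\ge0$. Equations (1) and (8) then give $j'(s)=-\langle\gamma^2d\rangle>0$, which means $a'(s)>0$.

Finally, conservation of probability reads

$$1=Z(t)+\int_0^tJ(s)\Psi(t-s)\,ds.$$

The same equation holds for the quench, with $Z=\Psi$. Laplace transforms with variable $\sigma$ give

$$\hat J_0=\frac1{\sigma\hat\Psi}-1,\qquad \hat J_0-\hat J=\frac{\hat Z}{\hat\Psi}-1. \tag{10}$$

The ratio $\hat Z/\hat\Psi$ is the mean of $q(\gamma,0)$ with weight $\rho/(\sigma+\gamma)$, so it is at most $1+N_c$. If $\langle1/\gamma\rangle=\infty$, this weight concentrates at $\gamma=0$ as $\sigma\to0$, and the bound is attained. ∎

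Thus, when the mean trapping time is infinite, each hop made during cooling costs on average exactly one hop afterwards.

The Lemma also applies to $d=\partial_sq_0$. This function starts from $\langle\gamma\rangle-\gamma$ and has zero mean, so $J_0$ is decreasing. That fact is known from renewal theory [14].

### B. Comparison of TRM and IRM

**Result 2.** *For every landscape, history and $t_w>0$, the ratio $S_{TRM}/S_0$ strictly increases with $t$, and $S_{IRM}/S_0$ strictly decreases. Moreover, for all $t>0$,*

$$\chi_{IRM}(t,t_w)<\frac{\chi_{IRM}(t,t_w)}{\chi_{IRM}(0,t_w)}<\chi_0(t,t_w)<\chi_{TRM}(t,t_w), \tag{11}$$

$$\lambda_{TRM}<\lambda_0<\lambda_{IRM},\qquad t^{\rm eff}_{IRM}<t^{\rm eff}_0<t^{\rm eff}_{TRM}. \tag{12}$$

*Proof.* Write $F=-\partial_t\chi=S/t$ for each of the three relaxations.

For the TRM, take again $d=q-cq_0$, so that

$$F_{TRM}-cF_0=\langle\gamma\,d(\gamma,t_w)e^{-\gamma t}\rangle.$$

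If $c\ge a(t_w)$, Result 1 gives $j<0$ on $[0,t_w)$, and $d(\cdot,t_w)$ is single-crossing. With $c=a(t_w)$, the first inequality of Eq. (8) shows that $F_{TRM}/F_0>a(t_w)$ for $t>0$.

We may therefore fix $t$ and choose $c=F_{TRM}(t)/F_0(t)$. The function $u=d(\gamma,t_w)e^{-\gamma t}$ is single-crossing and has $\langle\gamma u\rangle=0$. Hence

$$\partial_t(F_{TRM}-cF_0)=-\langle\gamma^2u\rangle>0,$$

and $F_{TRM}/F_0$ has a positive derivative.

For the IRM, Eq. (2) gives $\chi_{IRM}=\langle G(\gamma)\,q_0(\gamma,t_w)e^{-\gamma t}\rangle$, where

$$G(\gamma)=\frac{\int_0^{t_w}a(s)J_0(s)e^{\gamma s}ds}{1+\int_0^{t_w}J_0(s)e^{\gamma s}ds}.$$

This is a mean with weight $e^{\gamma s}[\delta(s)+J_0(s)]$. The function averaged equals zero on the atom at $s=0$ and $a(s)$ elsewhere, so it increases with $s$. The derivative $G'(\gamma)$ is its covariance with $s$ and is positive.

In turn, $F_{IRM}/F_0$ is the mean of $G$ with weight $\gamma q_0e^{-\gamma t}\rho$. Its $t$ derivative is $-{\rm Cov}(\gamma,G)<0$.

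Since $\chi=\int_t^\infty F\,dt'$, the ratio $\chi_{TRM}/\chi_0$ is a weighted mean of $F_{TRM}/F_0$ over times later than $t$. It therefore exceeds $F_{TRM}(t)/F_0(t)$, which is the inequality $\lambda_{TRM}<\lambda_0$. It follows that $\chi_{TRM}/\chi_0$ increases from its initial value 1. The same argument gives $\lambda_{IRM}>\lambda_0$, so $\chi_{IRM}/\chi_0$ decreases from $\chi_{IRM}(0,t_w)<1$. This proves Eq. (11).

Each $S$ vanishes as $t\to0$ and $t\to\infty$, so its maximum exists. Let $t_0$ be any maximizer of $S_0$. Then $S_{TRM}(t)<S_{TRM}(t_0)$ for $t<t_0$, and $S_{TRM}'(t_0)>0$. Every maximizer of $S_{TRM}$ therefore exceeds $t_0$. The IRM case is the mirror image. ∎

Equation (12) contains four of the six inequalities proposed in Ref. [3]. The correct reference for the peak is $t_0^{\rm eff}$, which need not equal $t_w$.

Equation (11) encloses the inaccessible function $\chi_0$ between measurable quantities. The two remanences differ by $Z(t+t_w)$, so cooling cannot displace either from $\chi_0$ by more than the ZTRM. The ideal curve can also be recovered exactly. Transforming Eq. (3) in $t_w$ gives

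$$\hat\chi_0=\frac{\hat\chi_{IRM}}{1-\sigma\hat Z},$$

which requires no knowledge of $\rho$ or of the protocol.

### C. Subaging and superaging

The remaining two inequalities concern $\mu$.

**Result 3.** *In the aging limit,*

$$\chi_{TRM}=1-\int_1^{1+\theta}a(t_wy)k_\theta(y)\,dy+o(1),\qquad
\chi_{IRM}=\int_0^1a(t_wy)k_\theta(y)\,dy+o(1). \tag{13}$$

*The errors tend to zero uniformly over all histories. At fixed $t/t_w$, the expression for the TRM strictly decreases with $t_w$, and that for the IRM strictly increases.*

*Proof.* Put $E_w=x\ln t_w$. The ratio $\rho(E_w+z)/\rho(E_w)$ tends to $e^{-z}$. By concavity of $\ln\rho$, it is bounded by $e^{-(1+o(1))z}$. Since $\beta>1$, dominated convergence gives

$$\frac{\Psi(t_wy)}{\rho(E_w)}\to\Gamma(1+x)y^{-x},\qquad
\frac{\hat\Psi(\sigma/t_w)}{t_w\rho(E_w)}\to\Gamma(1+x)\Gamma(1-x)\sigma^{x-1}.$$

By Eq. (10), the Laplace transform of $\rho(E_w)t_wJ_0(t_wy)$ tends to $\sigma^{-x}/[\Gamma(1+x)\Gamma(1-x)]$. Pointwise convergence of Laplace transforms implies convergence of the distribution functions [15]. Because $J_0$ is monotone, the densities converge too:

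$$\rho(E_w)\,t_wJ_0(t_wy)\to\frac{y^{x-1}}{\Gamma(x)\Gamma(1+x)\Gamma(1-x)}.$$

Hence $t_wJ_0(t_wy)\Psi(t_w(1+\theta-y))\to k_\theta(y)$ pointwise on $(0,1+\theta)$. Its mass, $1-\Psi(t+t_w)$, tends to one, so the convergence holds in $L^1$ by Scheffé's lemma.

Now insert $J=aJ_0$ in Eq. (2). As $0<a<1$, the errors are bounded by this $L^1$ distance, which does not involve the history. Monotonicity follows from $a'>0$. ∎

On a $t/t_w$ plot, TRM curves for longer waiting times therefore lie lower, and IRM curves lie higher. These are the subaging and superaging patterns seen in Ref. [3]. No thermal history can reverse either of them.

The effect eventually disappears. For the exponential landscape, Eq. (7) gives

$$0<\chi_{TRM}-\chi_{IRM}\le(1+t_c)\Psi(t_w)\le(1+t_c)\Gamma(1+x)\,t_w^{-x}. \tag{14}$$

Full aging thus holds for $t_w\gg t_c^{1/x}$ after any protocol. We show next that the exponent $1/x=T_g/T$ cannot be improved.

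### D. The size of $1-\mu$

Let $t_c=e^L$, and let $\beta(s)=b(1+s/t_c)$ with a fixed function $b$ on $[0,1]$. We assume that cooling begins with a ramp through the glass temperature. That is, on an interval $[0,u_1]$ the function $b$ is continuously differentiable, with $b'>0$ and $0<b(0)<1<b(u_1)$. Afterwards $b$ is arbitrary, provided $b\ge1+\delta$ for some $\delta>0$.

Define

$$\frac1{h(r)}=\int_0^\infty e^{-(1+\kappa)r\zeta-\kappa\zeta^2/2}\,d\zeta,\qquad
p(r)=\exp\!\Big[-\!\int_{-\infty}^rh(r')\,dr'\Big]. \tag{15}$$

For $\kappa=0$, $h=\max(r,0)$, so $p=e^{-r^2/2}$ for $r\ge0$. For $\kappa>0$, completing the square gives

$$p(r)=Q\big((1+\kappa)r/\sqrt\kappa\,\big)^{\kappa/(1+\kappa)},$$

where $Q$ is the upper tail of the standard normal distribution.

**Result 4.** *Let $L\to\infty$ with $x\ln t_w=L-r\sqrt L$, at fixed $r$ and $\theta$. For every such protocol,*

$$\chi_{TRM}\to1-p(r)\,[1-\Pi(\theta)],\qquad \chi_{IRM}\to p(r)\,\Pi(\theta). \tag{16}$$

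The picture behind this result is a demarcation energy that sweeps through the landscape and freezes the traps below it. Dyre [11] used this picture to obtain the frozen energy distribution of the Gaussian model approximately, and we claim no priority for that distribution. The proof below makes no such approximation.

*Proof.* On the ramp, use $v=\beta-1\in[v_0,v_1]$ as the time variable. The escape rate per unit $v$ is

$$\omega(v,E)=w(v)\,e^{L-(1+v)E},$$

where $w=1/b'$ is continuous and positive. Put $w_0=w(0)$, $E_v=L/(1+v)$ and $\epsilon=(\ln L)^2/L$. The positive constants $c$ and $C$ do not depend on $L$.

Let $n(dv)$ be the mean number of hops in $dv$, counting the start as a hop. For a trap entered at $v$, define two quantities:

- $H(v)$ is the probability that it is kept until the end of the ramp.
- $m(v)$ is the mean of its sojourn time, truncated at $\epsilon$.

The position $\eta$ of the last hop on the ramp has distribution $H(v)\,n(dv)$.

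*Step 1: only the last sojourn is long.* Let $A$ and $B$ be the integrals of $\omega$ over $[v,v+\epsilon]$ and $[v+\epsilon,v_1]$. The sojourn exceeds $\epsilon$ without being the last one with probability $\langle(e^B-1)e^{-A-B}\rangle$.

Depths with $A>L^2$ contribute at most $e^{-L^2}$. If $A\le L^2$, then $E\ge L/(2+2v_1)$ for large $L$, and

$$B/A\le C/(e^{\epsilon E}-1)\le L^{-3}.$$

These depths contribute at most $2H(v)/L$.

Traps with $E\ge2E_{v_0}$ are kept with probability near one, so $H\ge e^{-CL}$. The total is therefore at most $3H(v)/L$. Integrating against $n$ and using $\int H\,dn=1$, we find that all sojourns except the last are shorter than $\epsilon$ with probability at least $1-3/L$.

*Step 2: the probability $H$.* With $E=E_v-z$,

$$\omega=w(v)e^{(1+v)z},\qquad
\frac{\rho(E)}{\rho(E_v)}=\exp\!\Big[\Big(1-\frac{\kappa v}{1+v}\Big)z-\frac{\kappa z^2}{2L}\Big]. \tag{17}$$

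Suppose $|v|\le L^{-2/5}$ and $|z|\le L^{1/4}$. Up to factors $1+o(1)$, the density ratio is $e^z$, and $A+B=w_0e^z/L$.

The range $z<-L^{1/4}$ contributes $o(\rho(E_v))$ to $H=\langle e^{-A-B}\rangle$. The range $z>L^{1/4}$ contributes at most $\exp(-e^{L^{1/4}/2})$, which is negligible because $\rho(E_v)\ge e^{-CL}$. Consequently,

$$H(v)=(1+o(1))\,L\rho(E_v)/w_0\qquad(|v|\le L^{-2/5}). \tag{18}$$

For any $v\in[v_0,0]$, one has $A+B\ge L^2$ when $z\ge C\ln L$. This gives the cruder bound $H\le L^C\rho(E_v)$.

*Step 3: the mean sojourn $m$.* Let $\ell(E)\le\epsilon$ be the mean truncated sojourn at depth $E$, so that $m=\langle\ell\rangle$. For $E=O(L)$, the rate changes by a bounded factor over an interval $1/L$, and by a factor $1+o(1)$ over an interval $L^{-2}$. With $\omega=\omega(v,E)$, it follows that

$$\ell\le C/\omega+\epsilon e^{-c\omega/L}\le C(\ln L)^2/\omega,$$

and that $\ell=(1+o(1))/\omega$ whenever $\omega\ge L^3$. By Eq. (17),

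$$\frac{\rho(E)}{\omega}=\frac{\rho(E_v)}{w(v)}\exp\!\Big[-v\Big(1+\frac\kappa{1+v}\Big)z-\frac{\kappa z^2}{2L}\Big]. \tag{19}$$

Take $v=r/\sqrt L$ with $r$ bounded. Depths with $z\le4\ln L$ contribute only $O((\ln L)^3\rho(E_v))$ to $m$. For $z>4\ln L$ we have $\omega\ge L^3$, and we integrate Eq. (19) with $z=\zeta\sqrt L$.

Along any convergent sequence of $r$, the $\zeta$ integral tends to $1/h(r)$. This follows from dominated convergence when $h>0$, and from Fatou's lemma when $h=0$. Since $h$ is continuous, Eq. (18) gives

$$H/(m\sqrt L)\to h(r)\quad\text{uniformly for bounded } r. \tag{20}$$

For any $v\le0$, the range $\sqrt L/2\le z\le\sqrt L$ alone gives $m\ge c\sqrt L\,\rho(E_v)e^{|r|/2}$. Combine this with Eq. (18) for $|r|\le L^{1/10}$, and with the cruder bound on $H$ otherwise. The result is

$$H/m\le C\sqrt L\,e^{-|r|/4}\qquad(v_0\le v\le0). \tag{21}$$

*Step 4: the freezing temperature.* For an interval $I=[v',v'']$, the integral $\int_Im\,dn$ is the expected total length of the truncated sojourns that begin in $I$.

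This total is at most $|I|+\epsilon$, and it vanishes if $\eta<v'$. It is at least $|I|-\epsilon$ if $\eta>v''$ and the event of Step 1 occurs. Since $P(\eta\in I)=\int_I(H/m)\,m\,dn$, we obtain

$$(|I|-\epsilon)\big[P(\eta>v'')-3/L\big]\inf_I\frac Hm\;\le\;P(\eta\in I)\;\le\;(|I|+\epsilon)\,P(\eta\ge v')\sup_I\frac Hm .$$

Sum the upper bound over intervals of length $L^{-1/2}$, using Eq. (21). This gives $P(\eta\sqrt L<-K)\le Ce^{-K/4}$.

By Eq. (20) and $\epsilon\sqrt L\to0$, every subsequential limit of $P(\eta\sqrt L>r)$ is locally Lipschitz and obeys $p'=-hp$. The tail bound gives $p(-\infty)=1$. The limit is therefore the function in Eq. (15).

*Step 5: the relaxation.* Given $\eta=v$, the frozen depth has density $\rho\,e^{-A-B}/H$. By Step 2, it lies within $L^{1/4}$ of $E_v$ with probability $1-o(1)$. Thus $E=L-\eta L+o(\sqrt L)$ in probability. This trap is left during the rest of the cooling with probability at most $e^{L-(1+\delta)E}\to0$.

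The time $D$ of the first hop after cooling is $e^{E/x}$ times a unit exponential variable. Hence $(L-x\ln D)/\sqrt L$ has the same limit law as $\eta\sqrt L$. So $D/t_w\to0$ with probability $p(r)$, and $D/t_w\to\infty$ otherwise. It follows that $Z(t+t_w)\to1-p$.

The convergence $\chi_0\to\Pi$ is locally uniform in $\theta$, by monotonicity. Equation (3) then gives $\chi_{IRM}\to p\Pi$, and superposition gives the TRM. ∎

Equation (16) is a mixture of frozen and normally aging components, as in Ref. [8]. Here the weights are derived from the cooling dynamics. They vary over $\sqrt L/x$ units of $\ln t_w$, so the effect cannot be absorbed by adding a constant to $t_w$.

We can now evaluate Eq. (4) for two waiting times, labelled $r$ and $r'$. The curves are monotone, so their level-crossing points $\theta$ and $\theta'$ converge to those of Eq. (16), and

$$\sqrt L\,(\mu-1)\to\frac{x\ln(\theta'/\theta)}{r-r'}.$$

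Along a level line, $p(1-\Pi)$ is constant for the TRM, and $p\Pi$ is constant for the IRM. Letting $r'\to r$ after $L\to\infty$, and using $p'=-hp$, we obtain the leading behavior

$$\boxed{\;1-\mu_{TRM}\simeq\frac{x\,h(r)}{\sqrt{\ln t_c}}\,\frac{1-\Pi(\theta)}{S_\Pi(\theta)},\qquad
\mu_{IRM}-1\simeq\frac{x\,h(r)}{\sqrt{\ln t_c}}\,\frac{\Pi(\theta)}{S_\Pi(\theta)}\;} \tag{22}$$

The cooling curve $b$ has dropped out. To this order the exponents obey the sum rule

$$\Pi\,\mu_{TRM}+(1-\Pi)\,\mu_{IRM}=1.$$

They are symmetric about one where the ideal relaxation has decayed by half.

Equation (22) refers to curves in units of the field-cooled magnetization. In Ref. [3] they were normalized at $t=t_w$ instead. With that choice, the IRM departure vanishes from Eq. (16), although Result 2 still fixes its sign. The TRM departure survives, so the geometric mean of Ref. [3] still depends on $p$ and does not remove the cooling effect. The ratio $\chi_{IRM}(t,t_w)/\chi_{IRM}(0,t_w)$ does remove it, since it tends to $\Pi(\theta)$ throughout the window.

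For $t_c=100$ s and $\tau_0=10^{-12}$ s, the factor $(\ln t_c/\tau_0)^{-1/2}$ is about 0.18. Cooling a hundred times more slowly changes it by less than 7%. These numbers are not a fit. Corrections are not small at $L\approx32$, and the window lies beyond laboratory times unless $T$ is close to $T_g$. They do show that a nearly rate-independent value of $\mu$, taken at a given position in the window, can be caused entirely by cooling.

## IV. Conclusion

In the trap model, the explanation proposed by Zotev *et al.* can be proved for every cooling protocol. The TRM and the IRM enclose the ideal relaxation for any landscape and at all times. In the aging limit, the first subages and the second superages. Slow cooling makes both departures of order $(\ln t_c)^{-1/2}$. For exponential traps, it postpones full aging to $t_w=t_c^{T_g/T+o(1)}$.

The proofs use the renewal structure of the model and the response assumption of Sec. II.A. They do not cover the Edwards–Anderson or Sherrington–Kirkpatrick dynamics, and they do not decide whether real spin glasses have additional, intrinsic subaging.

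They do supply a test. If the ideal relaxation obeys full scaling, Eq. (11) requires

$$\frac{\chi_{IRM}(\theta t_w,t_w)}{\chi_{IRM}(0,t_w)}<\chi_{TRM}(\theta t_w',t_w')$$

for any two waiting times, even after different cooling protocols. A violation by the aging part of the measured remanence would show that cooling in a trap landscape cannot account for the observed $\mu$.

## References

[1] L. Lundgren, P. Svedlindh, P. Nordblad, and O. Beckman, Phys. Rev. Lett. **51**, 911 (1983).

[2] M. Alba, M. Ocio, and J. Hammann, Europhys. Lett. **2**, 45 (1986).

[3] V. S. Zotev, G. F. Rodriguez, R. Orbach, E. Vincent, and J. Hammann, *A Role of Initial Conditions in Spin-Glass Aging Experiments*, arXiv preprint (February 2002); published with G. G. Kenning in Phys. Rev. B **67**, 184422 (2003).

[4] G. F. Rodriguez, G. G. Kenning, and R. Orbach, Phys. Rev. Lett. **91**, 037203 (2003).

[5] D. Parker, F. Ladieu, J. Hammann, and E. Vincent, Phys. Rev. B **74**, 184432 (2006).

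[6] L. Berthier and J.-P. Bouchaud, Phys. Rev. B **66**, 054404 (2002); L. Berthier and A. P. Young, Phys. Rev. B **71**, 214429 (2005).

[7] M. Warren and J. Rottler, Phys. Rev. Lett. **110**, 025501 (2013).

[8] P. Sibani and G. G. Kenning, *Origin of 'end of aging' and sub-aging scaling behavior in glassy dynamics*, arXiv:0902.3556.

[9] G. Ben Arous and J. Černý, *Dynamics of trap models*, arXiv:math/0603344.

[10] J.-P. Bouchaud, J. Phys. I France **2**, 1705 (1992); J.-P. Bouchaud and D. S. Dean, J. Phys. I France **5**, 265 (1995).

[11] J. C. Dyre, Phys. Rev. Lett. **58**, 792 (1987); Phys. Rev. B **51**, 12276 (1995).

[12] C. Monthus and J.-P. Bouchaud, J. Phys. A **29**, 3847 (1996).

[13] S. Karlin, *Total Positivity* (Stanford University Press, 1968).

[14] M. Brown, Ann. Probab. **8**, 227 (1980).

[15] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Sec. XIII.1.
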